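# A short proof that three particles on lines have no confinement-induced Efimov effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hundertmark, Schulz and Vugalter proved that three particles confined to two parallel lines and a third, non-parallel line have finitely many bound states when the essential spectrum is $[0,\infty)$. We give a short proof. Each pair Hamiltonian has a supersolution lying between two positive constants. Dividing the wave function by their product removes the pair potentials, and the cross terms that remain are controlled by the Sobolev inequality. The proof needs no partition of configuration space and no analysis of resonances. It also lowers the required decay exponent from $3+\delta$ to $2+\delta$, and it applies to any three lines that are not all parallel.

## 1. Introduction

Three particles of masses $m_i>0$ move on lines $L_1,L_2,L_3\subset\mathbb R^3$. Their positions are $\mathbf r_i=\mathbf a_i+y_i\mathbf n_i$, with $y_i\in\mathbb R$ and $|\mathbf n_i|=1$. We take $\mathbf n_i=\mathbf n_j$ when $L_i$ and $L_j$ are parallel. The Hamiltonian is

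$$
H=-\sum_{i=1}^3\frac1{m_i}\frac{\partial^2}{\partial y_i^2}+\sum_{i<j}V_{ij}(\mathbf r_i-\mathbf r_j)\qquad\text{on }L^2(\mathbb R^3).\tag{1}
$$

The interaction of the pair $(ij)$ is a function of $y_i-y_j\in\mathbb R$ if the two lines are parallel, and of $(y_i,y_j)\in\mathbb R^2$ otherwise. As in [1], we assume that it is real and locally square integrable in that variable.

### Previous results

The physics literature predicted that, for two parallel lines and a third line in another direction, two-body resonances produce infinitely many bound states; see [4, 5] and the discussion in [1]. Two papers disprove this.

* Schulz and Zalczer [2] gave a direct proof of finiteness for equal masses and a third line perpendicular to the plane of the other two.
* Hundertmark, Schulz and Vugalter [1, Theorem 2.1] allow arbitrary masses, with $L_2\parallel L_3$ and with $L_1$ at any angle $\zeta\in(0,\pi/2]$ to them. Their potentials depend only on the distance and satisfy $V_{23}(\mathbf r)=O(|\mathbf r|^{-2-\delta})$ and $V_{12}(\mathbf r),V_{13}(\mathbf r)=O(|\mathbf r|^{-3-\delta})$ for some $\delta>0$. They prove that if $\sigma_{\rm ess}(H)=[0,\infty)$, then the discrete spectrum is finite.

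To my knowledge, [1] contains the only previous proof in this generality. It follows the Vugalter–Zhislin method, which Barth, Bitter and Vugalter [3] had used for unconfined particles in dimensions one and two. It cuts configuration space into cones, invokes a theorem on virtual levels from [3], proves a weighted decay estimate for the non-radial part of a resonance, and controls the localization errors and boundary terms. The decay estimate uses both the exponent $3+\delta$ and the evenness of the pair potentials.

### Results

Let $E$ be a Euclidean space of dimension one or two. We call $V:E\to\mathbb R$ *short-range* if $V\in L^2_{\rm loc}(E)$ and $V(\xi)=O(|\xi|^{-2-\delta})$ at infinity for some $\delta>0$. Such a $V$ belongs to $L^1(E)\cap L^2(E)$.

**Theorem 1.** *Let $(E_\alpha)$ be a finite family of subspaces of $\mathbb R^3$, of dimensions $d_\alpha\in\{1,2\}$, such that*

$$
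E_\alpha+E_\beta=\mathbb R^3\qquad\text{for }\alpha\ne\beta.\tag{2}
$$

*Let $P_\alpha$ be the orthogonal projection onto $E_\alpha$, let $V_\alpha$ be short-range on $E_\alpha$, and put*

$$
H=-\Delta+\sum_\alpha V_\alpha(P_\alpha x)\qquad\text{on }L^2(\mathbb R^3).
$$

*If $\sigma_{\rm ess}(H)\subset[0,\infty)$, then $H$ has finitely many negative eigenvalues, counted with multiplicity.*

**Corollary 2.** *In (1), suppose that the lines are not all parallel and that $V_{ij}(\mathbf r)=O(|\mathbf r|^{-2-\delta})$ for some $\delta>0$ and all three pairs. If $\sigma_{\rm ess}(H)=[0,\infty)$, then the discrete spectrum of $H$ is finite.*

*Proof.* Put $x_i=\sqrt{m_i}\,y_i$, so that the kinetic energy becomes $-\Delta$. Let $e_1,e_2,e_3$ be the standard basis, and set

$$
E_{ij}=\begin{cases}\operatorname{span}(m_i^{-1/2}e_i-m_j^{-1/2}e_j)&\text{if }L_i\parallel L_j,\\ \operatorname{span}(e_i,e_j)&\text{otherwise.}\end{cases}
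$$

Then $\mathbf r_i-\mathbf r_j$ is an injective affine function of $P_{ij}x$, so the interaction is short-range on $E_{ij}$. At most one $E_{ij}$ is a line. The others are distinct coordinate planes that do not contain it. Hence (2) holds and Theorem 1 applies. ∎

Corollary 2 contains [1, Theorem 2.1]. The main novelty is the proof, which rests on two elementary lemmas and does not distinguish resonant from non-resonant pairs. The statement is also stronger: the exponent $2+\delta$ suffices for every pair, the potentials need no symmetry, and no two lines need be parallel.

The ingredients are classical. Products of pair functions go back to Jastrow [6]. Expanding a square that contains a sum of pair vector fields is familiar from many-particle Hardy inequalities [7]. For comparison with the free Laplacian through a ground state bounded above and below, see Frank, Simon and Weidl [8]. Much finer information on positive solutions than we need can be found in Murata [9]. No result of [1]–[9] is used in the proof.

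### Standard facts

Each $V_\alpha(P_\alpha x)$ is infinitesimally $\Delta$-bounded, since $V_\alpha\in L^2(E_\alpha)$. Thus $H$ is self-adjoint on $H^2(\mathbb R^3)$ and bounded below, and $C_c^\infty$ is a core [10, §X.2]. The same applies to $h_\alpha=-\Delta+V_\alpha$ on $L^2(E_\alpha)$.

We use the min–max principle, the weak maximum principle, the Sobolev inequality $\|v\|_6\le C\|\nabla v\|_2$ in $\mathbb R^3$, and the discreteness of the Neumann spectrum of a ball. We also use two further textbook facts.

* **Allegretto–Piepenbrink theorem** [11, §§C.1, C.8]. If $d\le2$, $V\in L^2(\mathbb R^d)$ is real, and $-\Delta+V\ge0$, then $\Delta\psi=V\psi$ has a continuous, strictly positive distributional solution on $\mathbb R^d$. Since $V\psi\in L^2_{\rm loc}$, this solution lies in $H^2_{\rm loc}$. Nothing is asserted about its behaviour at infinity.
* **Kato's inequality** [12]. If $f\in H^2_{\rm loc}(\Omega)$ is real and $f_+=\max(f,0)$, then $\Delta f_+\ge\mathbf 1_{\{f>0\}}\Delta f$ as distributions on the open set $\Omega$.

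## 2. One pair

**Lemma 3.** *Let $d\in\{1,2\}$, let $V$ be short-range on $\mathbb R^d$, and suppose that $-\Delta+V\ge0$. Then there is a bounded function $\varphi\in H^1_{\rm loc}(\mathbb R^d)$ with $\varphi\ge1$ such that $w=\nabla\varphi/\varphi$ belongs to $L^d(\mathbb R^d)$ and*

$$
\int V|u|^2\ \ge\ \int\big(|w|^2|u|^2-w\cdot\nabla|u|^2\big)\qquad\text{for all }u\in C_c^\infty(\mathbb R^d).\tag{3}
$$

*Proof.* Write $r=|\xi|$ and $\varepsilon=\delta/2$. We have $\Delta r^{-\varepsilon}=\varepsilon(\varepsilon+2-d)\,r^{-2-\varepsilon}$, and the coefficient is positive because $d\le2$. So there is $R>1$ such that

$$
\Delta r^{-\varepsilon}\ge2|V|\qquad\text{for }r\ge R.\tag{4}
$$

Take a continuous positive solution of $\Delta\psi=V\psi$, scaled so that $\psi\ge2$ for $r\le R$.

*Step 1: $\psi\ge1$ everywhere.* Let $G=r$ if $d=1$, and $G=\log r$ if $d=2$. On $\{r\geq R\}$ the function $G$ is positive and harmonic, and it tends to infinity. For $\eta>0$ put

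$$
b=1+r^{-\varepsilon}-\eta G,\qquad D=\{r>R,\ b>0\}.
$$

The set $D$ is bounded. On $D$ we have $0<b<2$, so (4) gives $\Delta b\ge Vb$. Therefore

$$
\operatorname{div}\big(\psi^2\nabla(b/\psi)\big)=\psi\,(\Delta b-Vb)\ge0\qquad\text{in }D.
$$

On $\partial D$ either $r=R$ or $b=0$, and in both cases $b/\psi<1$. The weak maximum principle gives $b\le\psi$ in $D$, and hence on all of $\{r>R\}$. Letting $\eta\downarrow0$ yields $\psi\ge1$.

*Step 2: truncation.* For $r\ge R$ put $g=M(1-r^{-\varepsilon})$, with $M$ so large that $g>\psi$ on $\{r=R\}$. Then $2<g<M$, and (4) gives $\Delta g\le Vg$. Thus $f=\psi-g$ satisfies $\Delta f\ge Vf$ on $\{r>R\}$. By Kato's inequality, $\Delta f_+\ge Vf_+$ there. Since $f_+$ vanishes near $\{r=R\}$, this inequality holds on $\mathbb R^d$ when $f_+$ is extended by zero.

Set $\varphi=\psi-f_+\in H^1_{\rm loc}$. It equals $\psi$ for $r\le R$ and $\min(\psi,g)$ for $r>R$. Hence, for some constant $K$,

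$$
1\le\varphi\le K,\qquad \Delta\varphi\le V\varphi.\tag{5}
$$

As $\nabla\varphi$ and $V\varphi$ are in $L^2_{\rm loc}$, we may test the last inequality against any nonnegative $H^1$ function of compact support. Testing against $|u|^2/\varphi$ gives (3).

*Step 3: $w\in L^d$.* Insert the bound $w\cdot\nabla|u|^2\le\frac12|w|^2|u|^2+2|\nabla u|^2$ into (3) to get

$$
\int|w|^2|u|^2\le2\int|V||u|^2+4\int|\nabla u|^2.
$$

Take $u(\xi)=\chi(\xi/n)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi(0)=1$. The right side is at most $2\|V\|_1+4n^{d-2}\|\nabla\chi\|_2^2$, which stays bounded as $n\to\infty$. By Fatou's lemma $w\in L^2$. This settles $d=2$.

If $d=1$, then (4) and (5) give $\varphi''\le K|V|\le K(r^{-\varepsilon})''$ on each half-line $\pm\xi>R$. There $\varphi-Kr^{-\varepsilon}$ is bounded and concave, so it is monotone and its derivative is integrable. Thus $\varphi'\in L^1(\mathbb R)$, and $|w|\le|\varphi'|$. ∎

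## 3. Two pairs

**Lemma 4.** *Let $E_\alpha,E_\beta$ be as in Theorem 1, with $\alpha\ne\beta$. Let $f_\alpha\in L^{d_\alpha}(E_\alpha)$ and $f_\beta\in L^{d_\beta}(E_\beta)$ be nonnegative, and put $W(x)=f_\alpha(P_\alpha x)f_\beta(P_\beta x)$. For every $\eta>0$ and all sufficiently large $n$,*

$$
\int W|v|^2\le\eta\int|\nabla v|^2+n\int_{|x|<n}|v|^2\qquad\text{for all }v\in H^1(\mathbb R^3).\tag{6}
$$

*Proof.* Given a unit vector $e$, write $x=te+z$ with $z\in e^\perp$, and define

$$
\|U\|_e=\int_{\mathbb R}\Big(\int_{e^\perp}|U(te+z)|^2\,dz\Big)^{1/2}dt.
$$

We first find $e$ with $\|W\|_e<\infty$. By (2) there are two cases, up to exchanging $\alpha$ and $\beta$. In each, $c$ is a constant coming from a linear change of variables.

* *$E_\alpha$ is a plane and $E_\beta$ is a line.* Let $e$ span $E_\beta$. The map $P_\alpha:e^\perp\to E_\alpha$ is bijective, since its kernel is $E_\alpha^\perp\cap E_\beta^\perp=\{0\}$. As $W=f_\alpha(tP_\alpha e+P_\alpha z)f_\beta(te)$, we get $\|W\|_e=c\,\|f_\alpha\|_2\|f_\beta\|_1$.

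* *Both are planes.* Let $e$ span $E_\alpha\cap E_\beta$. Use orthonormal bases $(e,p)$ of $E_\alpha$ and $(e,q)$ of $E_\beta$ as coordinates. Then $W=f_\alpha(t,p\cdot z)f_\beta(t,q\cdot z)$, and $p,q$ form a basis of $e^\perp$. Hence
$$
\|W\|_e=c\int\|f_\alpha(t,\cdot)\|_2\,\|f_\beta(t,\cdot)\|_2\,dt\le c\,\|f_\alpha\|_2\|f_\beta\|_2.
$$

By density and Fatou's lemma, it suffices to prove (6) for $v\in C_c^\infty$. For every $t$, the fundamental theorem of calculus and the Sobolev inequality give

$$
\int_{e^\perp}|v(te+z)|^4\,dz\le4\int_{\mathbb R^3}|v|^3|\nabla v|\le4\|v\|_6^3\|\nabla v\|_2\le C_0^2\|\nabla v\|_2^4,
$$

with an absolute constant $C_0$. By the Cauchy–Schwarz inequality in $z$, it follows that

$$
\int U|v|^2\le C_0\|U\|_e\int|\nabla v|^2\qquad\text{for all }U\ge0.
$$

Apply this to $U_n=(W-n\mathbf 1_{\{|x|<n\}})_+$. We have $0\le U_n\le W$ and $U_n\to0$ almost everywhere. Dominated convergence, first in $z$ and then in $t$, gives $\|U_n\|_e\to0$. Since $W\le U_n+n\mathbf 1_{\{|x|<n\}}$, this proves (6). ∎

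## 4. Proof of Theorem 1

*Step 1: each $h_\alpha$ is nonnegative.* This is the easy half of the HVZ theorem, and we recall the argument. If it fails for some $\alpha$, choose a normalized $f\in C_c^\infty(E_\alpha)$ with $\langle f,h_\alpha f\rangle<0$. By scaling, choose a normalized $g\in C_c^\infty(E_\alpha^\perp)$ such that

$$
\lambda:=\langle f,h_\alpha f\rangle+\|\nabla g\|_2^2<0.
$$

Fix a unit vector $e\in E_\alpha^\perp$ and put $u_n(x)=(f\otimes g)(x-ne)$. For $\beta\ne\alpha$ we have $P_\beta e\ne0$ by (2), so $V_\beta(P_\beta x)\to0$ uniformly on the support of $u_n$. Thus $\langle u_n,Hu_n\rangle\to\lambda$, while $\|u_n\|_2=1$ and $u_n\to0$ weakly. This forces $\inf\sigma_{\rm ess}(H)\le\lambda<0$, a contradiction.

*Step 2: removing the pair potentials.* Take $\varphi_\alpha$ and $w_\alpha$ from Lemma 3, and put

$$
\Phi(x)=\prod_\alpha\varphi_\alpha(P_\alpha x),\qquad A_\alpha(x)=w_\alpha(P_\alpha x)\in E_\alpha,\qquad A=\sum_\alpha A_\alpha.
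$$

Then $\Phi\in H^1_{\rm loc}$, $\nabla\Phi=\Phi A$, and $1\le\Phi\le K$ for some constant $K$.

Let $u\in C_c^\infty(\mathbb R^3)$ and $v=u/\Phi\in H^1(\mathbb R^3)$, so that $\nabla u-Au=\Phi\nabla v$. Apply (3) on each translate of $E_\alpha$, integrate over $E_\alpha^\perp$, and sum over $\alpha$. Completing the square gives

$$
\begin{aligned}
\langle u,Hu\rangle
&\ge\int\Big(|\nabla u|^2-A\cdot\nabla|u|^2+\sum_\alpha|A_\alpha|^2|u|^2\Big)\\
&=\int|\nabla u-Au|^2-\sum_{\alpha\ne\beta}\int A_\alpha\cdot A_\beta\,|u|^2\\
&\ge\int|\nabla v|^2-K^2\sum_{\alpha\ne\beta}\int|A_\alpha||A_\beta|\,|v|^2.
\end{aligned}
$$

*Step 3: counting.* Apply Lemma 4 to each term of the last sum, with $f_\alpha=|w_\alpha|$, $f_\beta=|w_\beta|$ and $\eta$ small. We obtain a ball $B$ and a constant $\Lambda$, both independent of $u$, such that

$$
\langle u,Hu\rangle\ge\frac12\int_B\big(|\nabla v|^2-\Lambda|v|^2\big).
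$$

The Neumann Laplacian on $B$ has a finite number $N$ of eigenvalues below $\Lambda$, counted with multiplicity. The right side is nonnegative whenever $v|_B$ is orthogonal to the corresponding eigenfunctions. These are $N$ linear conditions on $u$.

So the form of $H$ is not negative definite on any $(N+1)$-dimensional subspace of the core $C_c^\infty(\mathbb R^3)$. By the min–max principle, $H$ has at most $N$ negative eigenvalues. ∎

**Remark.** The lower bound $\varphi\ge1$ in Lemma 3 is what separates this problem from the usual Efimov effect. In three dimensions a two-body resonance function decays like $|\xi|^{-1}$, so the product $\Phi$ would not be comparable to a constant.
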